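\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Zbar}{\overline{\Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Finiteness over $\Z_p$-extensions]
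{Finiteness theorems of Siegel--Faltings type over $\Z_p$-extensions of unbounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K_\infty$ be a $\Z_p$-extension of a number field $K$. The units of $K_\infty$ have infinite rank, and Siksek and Visser have shown that Siegel's theorem on integral points can fail over $K_\infty$. We prove that if $K$ is not totally real, then Siegel's theorem holds for the line with sufficiently many general punctures, over the cyclotomic $\Z_p$-extension, for all but finitely many $p$ and for every finite set $S$ of primes. The same method proves the analogue of Mordell's conjecture for general curves in powers of an elliptic curve, under a hypothesis which allows the elliptic curve to have infinite rank over $K_\infty$. This applies in particular to anticyclotomic towers. We close with a finiteness theorem for irreducible Thue--Mahler equations over the $\Z_p$-extension of $\Q$.
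\end{abstract}

\maketitle

\section{Introduction}

\segment{i1}{}
Let $K$ be a number field, let $K_\infty=\bigcup K_n$ be a $\Z_p$-extension of $K$, and let $X/K$ be a smooth projective curve of genus $\ge 2$ with Jacobian $J$. The theorem of Faltings \cite{Fal} gives the implication
\[
J(K_\infty)\text{ is finitely generated}\quad\Rightarrow\quad |X(K_\infty)|<\infty .
\]
For the cyclotomic $\Z_p$-extension, a conjecture of Mazur \cite{Maz} predicts that the hypothesis always holds, and the conclusion is a conjecture of Parshin and Zarhin \cite{PZ}. Both conjectures are open.

\segment{i2}{}
Our aim is to prove finiteness in situations where the group that receives the curve is \emph{not} finitely generated. This happens for every punctured line, since the units of $K_\infty$ have infinite rank. It also happens for elliptic curves over anticyclotomic towers, because of Heegner points.

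In these situations finiteness can fail. Siksek and Visser \cite{SV} have shown that for $p=2,3,5,7$ the thrice punctured line has infinitely many points over $\Oo_{\Q_\infty}[1/p]$, where $\Q_\infty$ is the $\Z_p$-extension of $\Q$. They single out the infinite generation of the units as the critical difference between affine and projective curves. This leaves the problem of deciding for which curves the theorems of Siegel and Faltings survive when the rank is infinite.

\segment{i3}{}
The positive results that we know of avoid infinite rank. One can map the curve to an abelian variety whose Mordell--Weil group stays finitely generated, as in Greenberg \cite[Theorem 1.24]{Gre} and Ray \cite{Ray}. One can find a local obstruction which excludes all points, as Freitas, Kraus and Siksek \cite{FKS} do for the unit equation over $\Q_\infty$ when $p\neq 3$. When $K_\infty$ is a CM field, one can use the classical map $u\mapsto u/\bar u$, which sends units to roots of unity. None of these applies, for instance, to the $S$-integral points of a punctured line over the cyclotomic $\Z_p$-extension of a complex cubic field, with $S$ arbitrary.

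\segment{i4}{}
We begin in section \ref{S2} with a descent inequality. Suppose that $x$ is a point which generates $K_n$, and let $\tau\in\Gal(K_n/K)$ have order $p$. Given maps $\phi_j$ from the curve to a one-dimensional group, we consider the Galois module generated by the differences $\phi_j(\tau x)-\phi_j(x)$. Its rank is bounded below by the dimension of the span of their leading terms at the primes above $p$. These leading terms are tangent vectors to the curve. So if the tangent directions at the various primes are independent, then the faithful characters of $\Gal(K_n/K)$ occur in the global group with large multiplicity. For units, Dirichlet's theorem forbids this.

The argument belongs to the method of Skolem and Chabauty \cite{Cha}. The use of many maps to one group is due to Dem'janenko \cite{Dem} and Manin \cite{Man}. The simultaneous use of all primes above $p$ goes back to Wetherell and Siksek \cite{Sik}. Comparing a ramified point with its conjugates is the theme of Coleman \cite{ColRam}, and Stoll \cite{Sto} applies Chabauty's method to twists at a ramified prime. What matters here is that the resulting criterion does not depend on $n$.

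\segment{thmA}{}
Let $d$ be the degree of $K$, let $(r_1,r_2)$ be its signature, and put
\[
\rho=r_1+r_2=d-r_2 .
\]
We say that a \emph{general} element of a finite dimensional $K$-vector space has a given property if the property holds outside a proper Zariski closed subset of the underlying $\Q$-vector space.

For a finite set $\Sigma\subset K$, let $X_\Sigma=\Aff^1\setminus\Sigma$. For a finite set $S$ of primes of $K$, let
\[
X_\Sigma(\Oo_{K_\infty,S})=\{x\in K_\infty \mid x-a \text{ is an $S$-unit for all } a\in\Sigma\}.
\]
Our main result, proved in section \ref{S3}, is the following.

\begin{theorem}
Suppose that $K$ is not totally real.
\begin{enumerate}
\item[(a)] Let $k\ge 3\rho+4$, and let $\Sigma$ be the set of entries of a general element of $K^k$. For all but finitely many $p$, if $K_\infty$ is the cyclotomic $\Z_p$-extension of $K$, then $X_\Sigma(\Oo_{K_\infty,S})$ is finite for every $S$.
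\item[(b)] Let $p$ be any prime unramified in $K$, and let $K_\infty/K$ be any $\Z_p$-extension in which no prime above $p$ splits completely. There is an explicit finite set $\Sigma\subset\Oo_K$ such that $X_\Sigma(\Oo_{K_\infty,S})$ is finite whenever no prime of $S$ splits completely in $K_\infty$.
\end{enumerate}
\end{theorem}

In both cases $S$ may contain the primes above $p$. We prove more precisely that if a point generates $K_n$ with $n\ge1$, then some prime of $S$ splits completely in $K_n$.

No finite prime splits completely in a cyclotomic $\Z_p$-extension, and enlarging $\Sigma$ can only remove points. So (a) and (b) together give a single curve $X_\Sigma$ which satisfies Siegel's theorem over the cyclotomic $\Z_p$-extension for every $p$ unramified in $K$.

\segment{thmB}{}
In section \ref{S4} we turn to projective curves. Let $E/K$ be an elliptic curve, and fix integers $r$ and $k$ with $0\le r<d$ and $k\ge 2r+2$. Let $\Ll$ be a very ample line bundle on $E^k$.

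\begin{theorem}
Let $X\subset E^k$ be the common zero locus of a general $(k-1)$-tuple of sections of $\Ll$. Then $X$ is a smooth curve of genus $\ge2$, and the following holds for all but finitely many $p$. Let $K_\infty/K$ be a $\Z_p$-extension which is totally ramified at every prime above $p$. Suppose that for all large $n$, the faithful characters of $\Gal(K_n/K)$ occur in $E(K_n)\otimes\C$ with multiplicity at most $r$. Then $X(K_\infty)$ is finite.
\end{theorem}

Bounded rank would mean that the multiplicity is eventually zero. The hypothesis of the theorem is much weaker, and it can be checked over $K$. It holds if $E$ has good ordinary reduction above $p$ and $\Sel_{p^\infty}(E/K)$ has corank at most $r$ (lemma \ref{control}).

\begin{corollary}
Let $E/\Q$ be an elliptic curve. Let $K$ be an imaginary quadratic field of odd discriminant $<-3$ in which all primes of bad reduction split, and suppose that $L'(E/K,1)\ne0$. Let $X\subset E_K^k$ be a general curve as above, with $k\geq 4$. Then for all but finitely many ordinary primes $p$, the curve $X$ has finitely many points over the anticyclotomic $\Z_p$-extension of $K$.
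\end{corollary}

Here $E$ has infinite rank over the extension in question \cite{Ber,Cor,Vat}. The proof uses no information about the other factors of the Jacobian of $X$.

\segment{thmC}{}
Finally, in section \ref{S5} we treat the line punctured at a single Galois orbit. Here $K$ has degree $d\geq 3$, and $p$ is an odd prime unramified in $K$. Let $f$ be the least common multiple of the residue degrees above $p$, and let $S$ be a finite set of rational primes with $p\notin S$. For $\theta\in\Oo_K$ with $K=\Q(\theta)$, consider the Thue--Mahler equation
\[
\tag{TM$_\theta$}
N_{K/\Q}(x-\theta y)\in\Oo_{\Q_\infty}[1/S]^*,\qquad x,y\in\Oo_{\Q_\infty}[1/S].
\]
The left hand side denotes the value at $(x,y)$ of the binary norm form. We count solutions as points $(x:y)\in\PP^1(\Q_\infty)$.

\begin{theorem}
Suppose that $r_2\geq 1$.
\begin{enumerate}
\item[(a)] There is a subset of $\Oo_K/p$, of proportion at most $f(p+1)p^{-r_2}$, such that if $\theta \bmod p$ lies outside it, then \emph{(TM$_\theta$)} has finitely many solutions for every $S$.
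\item[(b)] If $p$ splits completely in $K$ and does not divide the discriminant of $\theta$, then all but finitely many solutions lie in at most $\rho-1$ residue classes of $\PP^1(\F_p)$.
\end{enumerate}
\end{theorem}

Part (a) has content when $r_2\ge2$ and $p$ is large. It is not explained by a local obstruction to solvability, since $(1:0)$ is always a solution.

\segment{limits}{}
These results fall short of a classification. We do not prove the conjecture of Parshin and Zarhin for arbitrary curves. We prove nothing about $X_\Sigma$ for $\Sigma$ contained in a totally real field, and we do not know whether the exceptional classes in theorem \ref{thmC} can contain infinitely many solutions. Some hypothesis on the position of the punctures is necessary in theorem \ref{thmA}; see remark \ref{example}.

\section{Descent in a cyclic $p$-extension}
\label{S2}

\segment{setup}{}
Throughout this section $L/K$ is a cyclic extension of degree $p^n>1$, with Galois group $G$. We fix a generator $\gamma$ of $G$ and put $\tau=\gamma^{p^{n-1}}$. Every nontrivial subgroup of $G$ contains $\tau$. So a point $x$ defined over $L$ generates $L$ if and only if $\tau x\ne x$. Let
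\[
R=\Z[G]/(1+\tau+\dots+\tau^{p-1})\simeq\Z[\mu_{p^n}],\qquad \pp=(\gamma-1)R .
\]
Then $R/\pp=\F_p$.

Let $A$ be a finitely generated $\Z[G]$-module. The faithful characters of $G$ are conjugate over $\Q$, so they occur in $A\otimes\C$ with a common multiplicity, which we denote by $\mult(A)$. The submodule $(\tau-1)A$ is an $R$-module of rank $\mult(A)$.

\segment{descent}{}
We write $V_G$ for the coinvariants of a $G$-module $V$.

\begin{lemma}
Let $M\subset(\tau-1)A$ be an $R$-submodule with $M[\pp]=0$, and let $\ell$ be a $G$-equivariant homomorphism from $M$ to an $\F_p[G]$-module. Then
\[
\mult(A)\ \ge\ \dim_{\F_p}\ell(M)_G .
\]
The condition $M[\pp]=0$ holds whenever $A^G[p]=0$.
\end{lemma}

\begin{proof}
The localization $M_\pp$ is a finitely generated torsion free module over a discrete valuation ring, so it is free. Hence $\dim_{\F_p} M/\pp M$ equals the rank of $M$, which is at most $\mult(A)$. The module $M/\pp M=M_G$ surjects onto $\ell(M)_G$. For the last assertion, an element killed by $\pp$ is killed by both $\gamma-1$ and $p$.
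\end{proof}

\segment{units}{}
Let $S$ be a finite set of primes of $K$.

\begin{lemma}
The number $\mult(\Oo_{L,S}^*)$ equals the number of places of $K$, infinite or in $S$, which split completely in $L$. In particular, it is at most $\rho$ if no prime of $S$ splits completely in $L$.
\end{lemma}

\begin{proof}
Dirichlet's theorem gives an isomorphism of representations
\[
(\Oo_{L,S}^*\otimes\C)\oplus\C\simeq\bigoplus_v\C[G/G_v],
\]
where $v$ runs over $S$ and the infinite places, and $G_v$ is the decomposition group. A faithful character occurs once in $\C[G/G_v]$ if $G_v$ is trivial, and not at all otherwise.
\end{proof}

\segment{leading}{}
Let $v$ be a prime of $K$ above $p$, with completed local ring $\Oo_v$ and residue field $k_v$. Let $\rr_v$ be the radical of the semilocal ring $\Oo_L\otimes_{\Oo_K}\Oo_v$. If $\mathcal G$ is a one-dimensional formal group over $\Oo_v$ with parameter $z$, then for $e\geq 1$ the parameter induces a $G$-equivariant homomorphism
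\[
\mathcal G(\rr_v^e)\to\rr_v^e/\rr_v^{e+1},
\]
which we call the \emph{leading term}. Its target is a $k_v[G]$-module. If $v$ is totally ramified in $L$, then the target has dimension one over $k_v$, and $G$ acts trivially on it because $k_v^*$ has order prime to $p$.

We use two examples. If $A=\Oo_{L,S}^*$, we take the formal multiplicative group and $z(u)=u-1$. If $A=E(L)$ for an elliptic curve $E/K$ with good reduction at $v$, we take the formal group of $E$ with any parameter.

\segment{dependent}{}
Let $A$ be as in one of these examples, and suppose that $A^G[p]=0$. Let $V$ be a set of primes above $p$ which are totally ramified in $L$.

\begin{proposition}
Let $y_1,\dots,y_k\in(\tau-1)A$ lie in the formal group at every $v\in V$. Suppose that there are nonzero elements $\delta_v\in\rr_v$ and elements $h_{v,j}\in k_v$ such that
\[
z(y_j)\equiv h_{v,j}\,\delta_v \pmod{\delta_v\rr_v}.
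\]
Let $m>\mult(A)$. Then for any $v_1,\dots,v_m\in V$, not necessarily distinct, and any embeddings $\iota_i:k_{v_i}\to\Fbar_p$, the $m$ vectors
\[
\big(\iota_i h_{v_i,1},\dots,\iota_i h_{v_i,k}\big)\in\Fbar_p^{\,k}
\]
are linearly dependent.
\end{proposition}

\begin{proof}
Let $M=\sum_j Ry_j$. Taking leading terms and dividing by $\delta_v$ gives a $G$-equivariant homomorphism
\[
\ell:M\to\bigoplus_{v\in V}k_v,\qquad \ell(y_j)=(h_{v,j})_v,
\]
where $G$ acts trivially on the target. By lemma \ref{descent}, $\dim_{\F_p}\ell(M)<m$. The $\iota_i$ define $m$ elements of $\Hom_{\F_p}(\ell(M),\Fbar_p)$, which is an $\Fbar_p$-vector space of dimension less than $m$. They are therefore dependent, and we evaluate a linear relation among them at the $\ell(y_j)$.
\end{proof}

\section{The punctured line}
\label{S3}

\segment{reduce}{}
We put ourselves in the situation of theorem \ref{thmA}, so that $\rho<d$. For large $n$, no prime of $S$ splits completely in $K_n$. For each fixed $n$, the set of points defined over $K_n$ is finite by the theorem of Siegel and Mahler \cite{Lan}. So it suffices to derive a contradiction from the following assumption:
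\begin{itemize}
\item[($*$)] $x\in X_\Sigma(\Oo_{K_\infty,S})$ generates $L=K_n$ with $n\ge1$, and no prime of $S$ splits completely in $L$.
\end{itemize}
Under this assumption, the group $A=\Oo_{L,S}^*$ has $\mult(A)\le\rho$ by lemma \ref{units}.

\segment{position}{}
Put $m=\rho+1\leq d$, and fix distinct embeddings $\sigma_1,\dots,\sigma_m$ of $K$ into its Galois closure $\tilde K\subset\Qbar$. For a point $\xi$ of the projective line over any field, define
\[
g_\xi(w)=\frac1{\xi-w}\quad(\xi\ne\infty),\qquad g_\infty(w)=w .
\]
We say that $\Sigma$ is \emph{in general position} if no equation
\[
\tag{$\dagger$}
c_1\,g_{\xi_1}(\sigma_1a)+\dots+c_m\,g_{\xi_m}(\sigma_m a)=c_0,
\]
with $\xi_i\in\PP^1(\Qbar)$, $c_i\in\Qbar$ and $(c_1,\dots,c_m)\ne0$, is satisfied by $2m+1$ distinct elements $a\in\Sigma$. It is understood that a solution $a$ must have $\sigma_ia\ne\xi_i$ for all $i$.

\begin{lemma}
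The entries of a general element of $K^k$ are distinct and form a set in general position.
\end{lemma}

\begin{proof}
The data $((c_0:\dots:c_m),\xi_1,\dots,\xi_m)$ vary in a variety of dimension $2m$. For each choice, the function $\sum_i c_i g_{\xi_i}(w_i)$ on $\Aff^m$ is nonconstant, so its level sets have dimension at most $m-1$. The $(2m+1)$-tuples of points of $\Aff^m$ which satisfy a common equation therefore form a constructible set of dimension at most
\[
2m+(2m+1)(m-1)=(2m+1)m-1 .
\]
This set is not dense in $(\Aff^m)^{2m+1}$. Since the linear map $K\otimes_\Q\Qbar\to\Qbar^{\,m}$ given by the $\sigma_i$ is surjective, the lemma follows.
\end{proof}

\segment{proofAa}{Proof of theorem \ref{thmA}(a)}
Let $\Sigma$ be in general position, with $|\Sigma|\ge3\rho+4=3m+1$. Choose an integer $N$, divisible by $2$ and by the discriminant of $K$, with the following properties.
\begin{enumerate}
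\item[(i)] We have $\Sigma\subset\Oo_K[1/N]$, and the differences of distinct elements of $\Sigma$ are units of this ring.
\item[(ii)] After applying any homomorphism $\iota:\Oo_{\tilde K}[1/N]\to\Fbar_p$ to the elements $\sigma_i a$, no equation ($\dagger$) over $\Fbar_p$ has $2m+1$ solutions in $\Sigma$.
\end{enumerate}
Condition (ii) can be achieved by the Nullstellensatz, since general position says that finitely many systems of polynomial equations and inequations have no solution over $\Qbar$.

Let $p\nmid N$, and assume ($*$). Since $p$ is odd and unramified in $K$, every prime above $p$ is totally ramified in $L$, and $A^G[p]=\mu_p(K)$ is trivial. Fix $\iota$ as in (ii). Each map $\iota\sigma_i$ factors as
\[
\Oo_K[1/N]\to k_{v_i}\xrightarrow{\iota_i}\Fbar_p
\]
for a prime $v_i$ above $p$. Let $V=\{v_1,\dots,v_m\}$, and for $v\in V$ let $\bar x_v\in\PP^1(k_v)$ be the reduction of $x$.

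By (i), for each $v\in V$ at most one element of $\Sigma$ reduces to $\bar x_v$. So we can choose distinct elements $a_0,\dots,a_{2m}\in\Sigma$, none of which reduces to $\bar x_v$ for any $v\in V$. Put
\[
u_j=\frac{x-a_j}{x-a_0}\in A,\qquad y_j=\frac{\tau u_j}{u_j}\qquad(1\le j\le 2m).
\]
If $\bar x_v\ne\infty$, let $\delta_v=\tau x-x$, so that
\[
\frac{\tau(x-a)}{x-a}=1+\frac{\delta_v}{x-a}.
\]
If $\bar x_v=\infty$, let $s=1/x$ and $\delta_v=s-\tau s$. Then $u_j=(1-a_js)/(1-a_0s)$, and
\[
\frac{\tau(1-as)}{1-as}=1+\frac{a\,\delta_v}{1-as}.
\]
In either case $\delta_v\ne0$ because $x$ generates $L$, and $\delta_v\in\rr_v$ because $\tau$ acts trivially on the residue field. In either case
\[
y_j-1\equiv\big(g_{\bar x_v}(\bar a_j)-g_{\bar x_v}(\bar a_0)\big)\,\delta_v\pmod{\delta_v\rr_v}.
\]
Put $\xi_i=\iota_i(\bar x_{v_i})$. Since $m>\mult(A)$, proposition \ref{dependent} gives $(c_1,\dots,c_m)\neq0$ such that
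\[
\sum_i c_i\,g_{\xi_i}(\iota\sigma_ia_j)=\sum_i c_i\,g_{\xi_i}(\iota\sigma_ia_0)\qquad(1\le j\le 2m).
\]
Thus $a_0,\dots,a_{2m}$ satisfy a common equation ($\dagger$) over $\Fbar_p$. This contradicts (ii). \qed

\segment{proofAb}{Proof of theorem \ref{thmA}(b)}
For a prescribed $p$ we use punctures which form $p$-adic clusters. Let $s$ be the number of primes of $K_\infty$ above $p$, which is finite by hypothesis. Choose an integer $c$ with $p^c>s$, let $\omega_1,\dots,\omega_d$ be a $\Z$-basis of $\Oo_K$, and put
\[
\Sigma=\bigcup_{b=0}^s\big\{\,b,\ b+p^{c+2}\omega_1,\ \dots,\ b+p^{c+2}\omega_d\,\big\}.
\]

Assume ($*$). We normalize the valuations $\ord_w$ at the primes $w\mid p$ of $L$ by $\ord_w(p)=1$. For each $w$, at most one $b\in\{0,\dots,s\}$ satisfies $\ord_w(x-b)\ge c$. There are at most $s$ primes $w$, so we may choose $b$ with $\ord_w(x-b)<c$ for all of them. Put
\[
t=\frac{p^{c+2}}{x-b},\qquad\delta=\tau t-t .
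\]
Then $\ord_w(t)>2$ for all $w\mid p$, and $\delta\ne0$. The elements
\[
u_j=\frac{x-b-p^{c+2}\omega_j}{x-b}=1-\omega_jt
\]
lie in $A$, and
\[
y_j=\frac{\tau u_j}{u_j}=1-\frac{\omega_j\,\delta}{1-\omega_jt}.
\]
Let $M$ be the $R$-module generated by $y_1,\dots,y_d$. Its elements are congruent to $1$ modulo $p^2$ at every $w\mid p$. So $M$ contains no nontrivial root of unity, and $M[\pp]=0$.

For each prime $v\mid p$ of $K$, let $e_v\geq 1$ be the largest integer with $\delta\in\rr_v^{e_v}$, and let $\bar\delta_v\neq 0$ be the class of $\delta$ modulo $\rr_v^{e_v+1}$. The leading terms give a homomorphism
\[
\ell:M\to\bigoplus_{v\mid p}\rr_v^{e_v}/\rr_v^{e_v+1},\qquad \ell(y_j)=(-\omega_j\bar\delta_v)_v .
\]
The $\omega_j$ span $\Oo_K/p=\bigoplus_v k_v$ over $\F_p$. Therefore
\[
\ell(M)=\bigoplus_{v\mid p}k_v[G]\,\bar\delta_v .
\]
Since $G$ is a $p$-group, the coinvariants of each summand form a nonzero $k_v$-vector space. Lemma \ref{descent} now gives
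\[
\rho\ \ge\ \mult(A)\ \ge\ \sum_{v\mid p}[k_v:\F_p]=d,
\]
a contradiction. \qed

\segment{example}{Remark}
A large number of punctures does not suffice by itself. Take $p=3$ and $K=\Q(\mu_N)$ with $N>3$ prime to $3$, and let $\Sigma=\{\eta+\eta^{-1}\mid\eta\in\mu_N\}$. If $\zeta\ne1$ is a root of unity of $3$-power order, then $x=\zeta+\zeta^{-1}$ lies in the cyclotomic $\Z_3$-extension of $K$. Each difference
\[
x-(\eta+\eta^{-1})=\zeta^{-1}(\zeta-\eta)(\zeta-\eta^{-1})
\]
is a unit away from $3$. So $X_\Sigma$ has infinitely many $S$-integral points, where $S$ is the set of primes above $3$. This is a variant of the constructions in \cite{SV}.

\section{Curves in powers of an elliptic curve}
\label{S4}

\segment{gauss}{}
We use the notation of segment \ref{thmB}. Put $m=r+1\le d$, so that $k\geq 2m$, and fix distinct embeddings $\sigma_1,\dots,\sigma_m:K\to\tilde K$. An invariant differential $\omega\neq 0$ on $E$ trivializes the tangent bundle of $E^k$. So a smooth curve $X\subset E^k$, with projections $\phi_j:X\to E$, has a Gauss map
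\[
g=(\phi_1^*\omega:\dots:\phi_k^*\omega):X\to\PP^{k-1}.
\]
We say that $X$ is \emph{in general position} if, for every choice of points $x_i\in X^{\sigma_i}(\Qbar)$, the points $g^{\sigma_1}(x_1),\dots,g^{\sigma_m}(x_m)$ are linearly independent.

\begin{lemma}
The zero locus of a general element of $H=H^0(E^k,\Ll)^{k-1}$ is a smooth, geometrically connected curve of genus $\ge2$ in general position.
\end{lemma}

\begin{proof}
By Bertini's theorems the zero locus $X$ is a smooth, geometrically connected curve. Its canonical bundle is $\Ll^{k-1}|_X$, which is ample, so its genus is at least $2$.

Put $H_i=H\otimes_{K,\sigma_i}\Qbar$. A pair $(x,w)\in(E^{\sigma_i})^k\times\PP^{k-1}$ determines a subscheme of length two, supported at $x$ and with tangent direction $w$. Let $I_i$ be the variety of triples $(s,x,w)$ such that $s\in H_i$ vanishes on this subscheme. Since $\Ll$ is very ample, the vanishing imposes $2(k-1)$ independent conditions on $s$. Hence the fibers of $I_i\to\PP^{k-1}$ have dimension $\dim H_i-k+2$.

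The linearly dependent tuples in $(\PP^{k-1})^m$ form a closed set of codimension at least $k-m+1$. Its preimage in $\prod_i I_i$ has dimension at most
\[
\sum_i(\dim H_i-k+2)+m(k-1)-(k-m+1)=\sum_i\dim H_i+2m-k-1 .
\]
This is less than $\sum_i\dim H_i$, so the image of the preimage in $\prod_i H_i$ is not dense. Since $H\otimes_\Q\Qbar\to\prod_i H_i$ is surjective, a general element of $H$ avoids that image.
\end{proof}

\segment{proofB}{Proof of theorem \ref{thmB}}
Let $X$ be as in lemma \ref{gauss}. Choose an integer $N$, divisible by the order of the torsion subgroup of $E(K)$, with the following properties.
\begin{enumerate}
\item[(i)] The curve $E$ has good reduction over $\Oo_K[1/N]$, the form $\omega$ generates its invariant differentials there, and the closure of $X$ in the model of $E^k$ is smooth.
\item[(ii)] The independence condition of segment \ref{gauss} holds over $\Fbar_p$ after reduction by any homomorphism $\iota:\Oo_{\tilde K}[1/N]\to\Fbar_p$.
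\end{enumerate}
Condition (ii) can be achieved because the locus of dependent tuples is a scheme of finite type with empty generic fiber.

Let $p\nmid N$, and let $K_\infty$ be as in the theorem. Each set $X(K_n)$ is finite by \cite{Fal}. So it suffices to show that no point $x$ of $X$ generates $L=K_n$ when $n\geq 1$ and $\mult(E(L))\le r$. Suppose that $x$ is such a point. Fix $\iota$, and define $v_i$, $\iota_i$ and $V$ as in segment \ref{proofAa}. Put
\[
y_j=\phi_j(\tau x)-\phi_j(x)\in(\tau-1)E(L).
\]

Let $v\in V$. Since $v$ is totally ramified in $L$, the points $x$ and $\tau x$ have the same reduction $\bar x_v\in X(k_v)$. The completed local ring of the smooth model at $\bar x_v$ is of the form $\Oo_v[[t]]$, and $t$ is injective on the residue disk. Hence $\delta_v=t(\tau x)-t(x)$ is a nonzero element of $\rr_v$.

Choose the parameter $z$ of the formal group of $E$ so that $dz=\omega$ at the origin. For two points $t,t'$ of the residue disk, $z(\phi_j(t')-\phi_j(t))$ is a power series over $\Oo_v$ which vanishes on the diagonal. We may therefore write
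\[
z\big(\phi_j(t')-\phi_j(t)\big)=(t'-t)\,P_j(t,t'),\qquad P_j\in\Oo_v[[t,t']].
\]
Differentiating in $t'$ shows that $P_j(0,0)$ is the value of $\phi_j^*\omega/dt$ at $t=0$. Let $h_{v,j}\in k_v$ be its reduction. Then
\[
z(y_j)\equiv h_{v,j}\,\delta_v\pmod{\delta_v\rr_v},\qquad(h_{v,1}:\dots:h_{v,k})=g(\bar x_v).
\]
We have $E(K)[p]=0$ and $m>\mult(E(L))$. By proposition \ref{dependent}, the points $\iota_i\,g(\bar x_{v_i})$ are linearly dependent. This contradicts (ii). \qed

\segment{control}{}
The bound on the multiplicity is a standard consequence of Mazur's control theorem.

\begin{lemma}
Suppose that $E$ has good ordinary reduction at every prime above $p$, and that $\Sel_{p^\infty}(E/K)$ has corank at most $r$. Then in any $\Z_p$-extension of $K$ we have $\mult(E(K_n))\le r$ for all large $n$.
\end{lemma}

\begin{proof}
Let $Y$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)$. It is a finitely generated module over $\Lambda=\Z_p[[\Gal(K_\infty/K)]]$. The control theorem (\cite{Maz}; see also \cite{Gre}) states that each map
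\[
\Sel_{p^\infty}(E/K_n)\to\Sel_{p^\infty}(E/K_\infty)^{\Gal(K_\infty/K_n)}
\]
has finite kernel and cokernel. The case $n=0$ shows that the $\Lambda$-rank of $Y$ is at most $r$.

Let $\Phi_n\in\Lambda$ be the $p^n$-th cyclotomic polynomial in a topological generator. For large $n$ it is prime to the characteristic ideal of the torsion submodule of $Y$. Then $Y/\Phi_nY$ has rank at most $r$ over $\Lambda/\Phi_n$. By the control theorem, $\Hom(E(K_n),\Q_p)$ is a quotient of $Y_{\Gal(K_\infty/K_n)}\otimes\Q_p$. So the faithful characters occur in it with multiplicity at most $r$.
\end{proof}

\segment{proofcor}{Proof of corollary \ref{thmB}}
By Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, the hypotheses imply that $E(K)$ has rank one and that the Tate--Shafarevich group of $E/K$ is finite. So $\Sel_{p^\infty}(E/K)$ has corank one for every $p$.

Let $p$ be odd and prime to the class number of $K$. Then the inertia groups at the primes above $p$ generate the Galois group of the anticyclotomic $\Z_p$-extension. They are equal to one another, because complex conjugation permutes them transitively and acts by inversion. So every prime above $p$ is totally ramified. Now apply lemma \ref{control} and theorem \ref{thmB} with $r=1$ and $d=2$. \qed

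\section{Irreducible Thue--Mahler equations}
\label{S5}

\segment{setupC}{}
We use the notation of segment \ref{thmC}. The curve now has only one map to the relevant torus, so we need to know where the global units lie among the local ones. We show that their position modulo $p$ is eventually independent of the layer, up to Frobenius.

Let $\Q_n$ be the $n$-th layer of $\Q_\infty$, let $\Q_{n,p}\subset\Qbar_p$ be its completion at $p$, and let $K_n=K\Q_n$. We identify
\[
G_n=\Gal(K_n/K)=\Gal(\Q_{n,p}/\Q_p),\qquad K_n\otimes\Q_p=K\otimes_\Q\Q_{n,p},
\]
and we let $\gamma$ be the generator corresponding to $1+p\in\Z_p^*$. We write $\ord$ for the valuation of $\Qbar_p$ with $\ord(p)=1$. Put $\Oo=\Oo_K\otimes\Z_p$. Let $\varphi$ be the Frobenius automorphism of $\Oo$, which has order $f$. We extend it $\Qbar_p$-linearly to $K\otimes\Qbar_p$.

For $n\ge1$ and a faithful character $\chi:G_n\to\Qbar_p^{\,*}$, define the resolvent
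\[
\mathcal R_\chi:\Q_{n,p}\to\Qbar_p,\qquad \mathcal R_\chi(a)=\sum_{\sigma\in G_n}\chi(\sigma)^{-1}\sigma a .
\]
It satisfies $\mathcal R_\chi(\gamma a)=\chi(\gamma)\mathcal R_\chi(a)$. We extend it $K$-linearly to a map $K\otimes\Q_{n,p}\to K\otimes\Qbar_p$.

\segment{resolvent}{}
Let $D_n\subset\Q_{n,p}$ be the kernel of $1+\tau+\dots+\tau^{p-1}$.

\begin{lemma}
Let $t$ be an integer of $\Q_{n,p}$ such that $\delta=\tau t-t$ is nonzero.
\begin{enumerate}
\item[(a)] We have $\ord(\delta)>1/(p-1)$ and $\mathcal R_\chi(\delta)\ne0$.
\item[(b)] If $a\in D_n$ and $\ord(a)>\ord(\delta)$, then $\ord\mathcal R_\chi(a)>\ord\mathcal R_\chi(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p^{n+1}$-th root of unity, and write $t=P(\zeta)$ with $P\in\Z_p[T]$. The element $t-P(1)$ lies in a subfield of index $p-1\ge2$ of the totally ramified field $\Q_p(\zeta)$, so it is not a uniformizer of that field. Hence $p\mid P'(1)$, and so $\ord P'(\zeta)>0$. The automorphism $\tau$ is induced by $\zeta\mapsto\zeta\eta$ for a primitive $p$-th root of unity $\eta$. Thus
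\[
\delta\equiv P'(\zeta)\,\zeta\,(\eta-1)\pmod{(\eta-1)^2},
\]
which gives $\ord(\delta)>1/(p-1)$.

By the normal basis theorem, $D_n$ is a vector space of dimension one over the field $R\otimes\Q_p$. So it is spanned by $\delta$. The map $\mathcal R_\chi$ is nonzero by the linear independence of field automorphisms, and it kills the complement $\Q_{n-1,p}$ of $D_n$. Hence $\mathcal R_\chi(\delta)\ne0$.

For (b), write $a=\lambda\delta$ with $\lambda\in R\otimes\Q_p$, so that $\mathcal R_\chi(a)=\chi(\lambda)\mathcal R_\chi(\delta)$. The ring $R\otimes\Z_p$ is the valuation ring of $R\otimes\Q_p$. If $\lambda$ were not in its maximal ideal, then $\delta=\lambda^{-1}a$ would lie in $\Z_p[G_n]\,a$. This would force $\ord(\delta)\ge\ord(a)$. So $\ord\chi(\lambda)>0$.
\end{proof}

\segment{coleman}{}
Let $U_n$ be the group of principal units of $K_n\otimes\Q_p$, and let $\bar E_n\subset U_n$ be the closure of the global units which it contains. Let $\Uu$ and $\Ee$ be the inverse limits of these groups under the norm. They are modules over $\Lambda=\Z_p[[Z]]$, where $Z=\gamma-1$. We use two known results.
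\begin{enumerate}
\item[(I)] (Iwasawa \cite{Iwa}; see \cite[\S\S10.3, 11.2]{NSW}.) The module $\Uu$ has $\Lambda$-rank $d$. The Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $p$ has $\Lambda$-rank $r_2$. By class field theory $\Uu/\Ee$ embeds in this group, so $\Ee$ has rank at least $\rho$.
\item[(C)] (Coleman \cite{ColDiv}.) Fix a compatible system of primitive $p^n$-th roots of unity $\zeta_n$. For $u=(u_n)\in\Uu$ there is a unique $h\in\Oo[[T]]$, congruent to $1$ modulo $(p,T)$, such that $(\varphi^{-(n+1)}h)(\zeta_{n+1}-1)=u_n$ for all $n\geq 0$.
\end{enumerate}
We recall the form of Coleman's map that we need.

\begin{lemma}
There is a $\Lambda$-linear map $\Uu\to\Oo[[Z]]$, $u\mapsto c_u$, whose kernel is killed by $Z$, such that for every $n\ge1$ and every faithful character $\chi$ of $G_n$,
\[
\mathcal R_\chi(\log u_n)=\kappa_\chi\cdot\varphi^{-(n+1)}c_u(\chi(\gamma)-1).
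\]
Here $\kappa_\chi\in\Qbar_p^{\,*}$ is independent of $u$.
\end{lemma}

\begin{proof}
Let $h$ be as in (C). We have $h(T)^p\equiv(\varphi h)((1+T)^p-1)$ modulo $p$, so the series
\[
\log h(T)-\frac1p\log(\varphi h)\big((1+T)^p-1\big)
\]
lies in $\Oo[[T]]$. It therefore equals $\int_{\Z_p}(1+T)^a\,d\mu(a)$ for an $\Oo$-valued measure $\mu$. Applying $\varphi^{-(n+1)}$ and setting $T=\zeta_{n+1}-1$ gives
\[
\log u_n-\frac1p\log u_{n-1}=\varphi^{-(n+1)}\int_{\Z_p}\zeta_{n+1}^{\,a}\,d\mu(a).
\]
View $\chi$ as a primitive Dirichlet character modulo $p^{n+1}$, and apply $\sum_b\chi(b)^{-1}\sigma_b$, where $\sigma_b$ is the automorphism $\zeta_{n+1}\mapsto\zeta_{n+1}^b$. This kills $\log u_{n-1}$, and we obtain
\[
(p-1)\,\mathcal R_\chi(\log u_n)=\mathfrak g(\chi^{-1})\cdot\varphi^{-(n+1)}\int_{\Z_p^*}\chi\,d\mu,
\]
where $\mathfrak g(\chi^{-1})\neq 0$ is the Gauss sum. So we may take
\[
c_u(Z)=\int_{\Z_p^*}(1+Z)^{\log a/\log(1+p)}\,d\mu(a).
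\]
A nonzero element of $\Z_p[[Z]]$ has finitely many zeros in the open unit disk. Hence the interpolation formula determines $c_u$, and it shows that $u\mapsto c_u$ is $\Lambda$-linear.

Suppose that $c_u=0$. By the formula and norm compatibility, the resolvents of $\log u_n$ vanish at all nontrivial characters of $G_n$. So $\log u_n$ is $G_n$-invariant, and $\gamma u_n/u_n$ is a torsion element of $U_n$. But $U_n$ is torsion free, since the ramification index $p^n$ is not divisible by $p-1$. Thus $Z$ kills $u$.
\end{proof}

\segment{stable}{}
For a $\Qbar_p$-subspace $W\subset K\otimes\Qbar_p$, we define its \emph{reduction} to be the image of $W\cap(\Oo\otimes_{\Z_p}\Zbar_p)$ in $(\Oo/p)\otimes\Fbar_p$. It has the same dimension as $W$. Its Pl\"ucker vector is the reduction of a primitive Pl\"ucker vector of $W$.

For a faithful character $\chi$ of $G_n$, let $W_\chi$ be the span of the vectors $\mathcal R_\chi(\log u)$ with $u\in\Oo_{K_n}^*$.

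\begin{proposition}
There is an $\F_p$-subspace $\overline W\subset\Oo/p$ of dimension $\rho$ with the following property. For all large $n$ and all faithful characters $\chi$ of $G_n$, the space $W_\chi$ contains $1$ and has reduction $\varphi^{-(n+1)}(\overline W)\otimes\Fbar_p$.
\end{proposition}

\begin{proof}
By (I) and lemma \ref{coleman}, there are $\rho$ elements of $\Ee$ whose images $c_1,\dots,c_\rho\in\Oo[[Z]]$ are linearly independent over $\Lambda$. Their wedge product is a nonzero power series with coefficients in $\bigwedge^\rho_{\Z_p}\Oo$. We write it as
\[
c_1\wedge\dots\wedge c_\rho=p^\nu\big(Z^\lambda w_0+Z^{\lambda+1}w_1(Z)+p\,w_2(Z)\big),
\]
where $w_0\in\bigwedge^\rho\Oo$ is nonzero modulo $p$, and $w_1,w_2$ have integral coefficients.

For large $n$ we have $\lambda\ord(\chi(\gamma)-1)<1$. The value of the wedge product at $Z=\chi(\gamma)-1$ is then a nonzero multiple of an integral vector which reduces to $w_0$ modulo the maximal ideal. It follows that $w_0\bmod p$ is the Pl\"ucker vector of a subspace $\overline W\subset\Oo/p$ of dimension $\rho$. By lemma \ref{coleman}, $W_\chi$ contains a subspace of dimension $\rho$ whose reduction is $\varphi^{-(n+1)}(\overline W)\otimes\Fbar_p$.

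On the other hand, $W_\chi$ is a quotient of the $\chi$-component of $\Oo_{K_n}^*\otimes\Qbar_p$, which has dimension $\rho$ by lemma \ref{units}. So $W_\chi$ equals the subspace just found, and $\mathcal R_\chi\circ\log$ is injective on the $\chi$-component. By lemma \ref{units} again, the units of $\Q_n$ contribute a line to this component. That line maps into $\Qbar_p\cdot1$, so $1\in W_\chi$.
\end{proof}

\segment{tangent}{}
Let $(x:y)$ be a solution of (TM$_\theta$), and let $\xi\in\PP^1(\F_p)$ be its reduction. Since $p\notin S$, the element $x-\theta y$ is a unit at every prime above $p$. So the element $g_\xi(\theta)\in\Oo/p$ of segment \ref{position} is defined.

\begin{proposition}
If $n$ is large in terms of $K$, $p$ and $S$, and the solution $(x:y)$ generates $\Q_n$, then
\[
g_\xi(\theta)\in\varphi^{-(n+1)}(\overline W).
\]
\end{proposition}

\begin{proof}
If $\xi\ne\infty$, put $t=x/y$ and $\beta=t-\theta$. If $\xi=\infty$, put $t=y/x$ and $\beta=1-t\theta$. In either case $t\in\Q_n$ is integral at $p$, the element $\beta\in K_n$ is a unit above $p$, and $\delta=\tau t-t$ is nonzero. Fix a faithful character $\chi$ of $G_n$.

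We first show that $\mathcal R_\chi(\log(\tau\beta/\beta))\in W_\chi$. The $S$-integers $x,y$ generate the unit ideal, and $x-\theta y$ is an $S$-unit. So $\beta$ generates the extension to $\Oo_{K_n}[1/S]$ of the fractional ideal $(1,t)$ of $\Oo_{\Q_n}[1/S]$. This ideal is prime to $p$. Some power $(1,t)^N$ with $N\geq 1$ has a generator $\alpha\in\Q_n$, and then $u=\beta^N/\alpha$ is an $S$-unit of $K_n$. For large $n$ the decomposition groups at the primes above $S$ contain $\tau$, so $\tau u/u$ is a unit. Therefore
\[
N\,\mathcal R_\chi\big(\log(\tau\beta/\beta)\big)-\mathcal R_\chi\big(\log(\tau\alpha/\alpha)\big)\in W_\chi .
\]
The second term is a scalar, and $1\in W_\chi$. This proves the claim.

Next we compute the direction of this vector. We have $\tau\beta/\beta=1+\delta e$, where $e=1/(t-\theta)$ or $e=-\theta/(1-t\theta)$. The element $e$ is integral above $p$ and reduces to $\pm g_\xi(\theta)$. Let $e_0\in\Oo$ be a lift of its reduction. Since $\ord(\delta)>1/(p-1)$, we have $\ord(\delta^j/j)>\ord(\delta)$ for all $j\ge2$. So the coordinates of
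\[
\log(\tau\beta/\beta)-e_0\delta
\]
in a $\Z_p$-basis of $\Oo$ have valuation greater than $\ord(\delta)$. They also lie in $D_n$, because the displayed element is $(\tau-1)(\log\beta-e_0t)$. By lemma \ref{resolvent}, the vector
\[
\mathcal R_\chi\big(\log(\tau\beta/\beta)\big)\big/\mathcal R_\chi(\delta)\in W_\chi
\]
is integral and reduces to $\pm g_\xi(\theta)$. Proposition \ref{stable} completes the proof.
\end{proof}

\segment{proofC}{Proof of theorem \ref{thmC}}
The solutions defined over a fixed layer $\Q_n$ are $S$-integral points on the complement of $d\ge3$ points in $\PP^1$. So they are finite in number \cite{Lan}, and we need only consider solutions to which proposition \ref{tangent} applies.

For (a), call a class $\bar\theta\in\Oo/p$ \emph{exceptional} if there are $\xi\in\PP^1(\F_p)$ and $j\in\Z/f$ such that $g_\xi(\bar\theta)$ is defined and lies in $\varphi^j(\overline W)$. This notion does not depend on $S$. Each map $g_\xi$ is injective where it is defined. So at most $f(p+1)p^\rho$ of the $p^d$ classes are exceptional. If $\theta\bmod p$ is not exceptional, then by proposition \ref{tangent} no solution generates $\Q_n$ for large $n$.

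For (b), we have $\varphi=1$ and $1\in\overline W$. Suppose that $g_{\xi_i}(\theta)\in\overline W$ for $\rho$ distinct points $\xi_1,\dots,\xi_\rho\in\PP^1(\F_p)$. Since $\dim\overline W=\rho$, there is a nontrivial relation
\[
c_0+\sum_{i=1}^\rho c_i\,g_{\xi_i}(\theta)=0\qquad\text{in }\Oo/p=\F_p^{\,d}.
\]
The rational function $c_0+\sum_i c_ig_{\xi_i}$ is nonzero, because the $g_{\xi_i}$ have distinct poles. It has degree at most $\rho<d$. But it vanishes at the $d$ distinct roots modulo $p$ of the minimal polynomial of $\theta$, which is impossible. So at most $\rho-1$ classes $\xi$ satisfy the conclusion of proposition \ref{tangent}. \qed

\begin{thebibliography}{NSW}

\bibitem[Ber]{Ber}
Massimo Bertolini.
Selmer groups and Heegner points in anticyclotomic $\Z_p$-extensions.
\emph{Compositio Math.}, 99:153--182, 1995.

\bibitem[Cha]{Cha}
Claude Chabauty.
Sur les points rationnels des courbes alg\'ebriques de genre sup\'erieur \`a l'unit\'e.
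\emph{C. R. Acad. Sci. Paris}, 212:882--885, 1941.

\bibitem[Col1]{ColDiv}
Robert F. Coleman.
Division values in local fields.
\emph{Invent. Math.}, 53:91--116, 1979.

\bibitem[Col2]{ColRam}
Robert F. Coleman.
Ramified torsion points on curves.
\emph{Duke Math. J.}, 54:615--640, 1987.

\bibitem[Cor]{Cor}
Christophe Cornut.
Mazur's conjecture on higher Heegner points.
\emph{Invent. Math.}, 148:495--523, 2002.

\bibitem[Dem]{Dem}
V. A. Dem'janenko.
Rational points of a class of algebraic curves.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 30:1373--1396, 1966.

\bibitem[Fal]{Fal}
Gerd Faltings.
Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern.
\emph{Invent. Math.}, 73:349--366, 1983.

\bibitem[FKS]{FKS}
Nuno Freitas, Alain Kraus, and Samir Siksek.
On asymptotic Fermat over $\Z_p$-extensions of $\Q$.
\emph{Algebra Number Theory}, 14:2571--2574, 2020.

\bibitem[Gre]{Gre}
Ralph Greenberg.
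Introduction to Iwasawa theory for elliptic curves.
In \emph{Arithmetic algebraic geometry}, volume 9 of \emph{IAS/Park City Math. Ser.}, pages 407--464. Amer. Math. Soc., 2001.

\bibitem[GZ]{GZ}
Benedict H. Gross and Don B. Zagier.
Heegner points and derivatives of $L$-series.
\emph{Invent. Math.}, 84:225--320, 1986.

\bibitem[Iwa]{Iwa}
Kenkichi Iwasawa.
On $\Z_l$-extensions of algebraic number fields.
\emph{Ann. of Math. (2)}, 98:246--326, 1973.

\bibitem[Kol]{Kol}
V. A. Kolyvagin.
Euler systems.
In \emph{The Grothendieck Festschrift, Vol. II}, volume 87 of \emph{Progr. Math.}, pages 435--483. Birkh\"auser, 1990.

\bibitem[Lan]{Lan}
Serge Lang.
Integral points on curves.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 6:27--43, 1960.

\bibitem[Man]{Man}
Yu. I. Manin.
The $p$-torsion of elliptic curves is uniformly bounded.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 33:459--465, 1969.

\bibitem[Maz]{Maz}
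Barry Mazur.
Rational points of abelian varieties with values in towers of number fields.
\emph{Invent. Math.}, 18:183--266, 1972.

\bibitem[NSW]{NSW}
J\"urgen Neukirch, Alexander Schmidt, and Kay Wingberg.
\emph{Cohomology of number fields}.
Springer, second edition, 2008.

\bibitem[PZ]{PZ}
A. N. Parshin and Yu. G. Zarhin.
Finiteness problems in Diophantine geometry.
arXiv:0912.4325.

\bibitem[Ray]{Ray}
Anwesh Ray.
Rational points on algebraic curves in infinite towers of number fields.
arXiv:2110.02371.

\bibitem[Sik]{Sik}
Samir Siksek.
Explicit Chabauty over number fields.
\emph{Algebra Number Theory}, 7:765--793, 2013.

\bibitem[Sto]{Sto}
Michael Stoll.
Independence of rational points on twists of a given curve.
\emph{Compos. Math.}, 142:1201--1214, 2006.

\bibitem[SV]{SV}
Samir Siksek and Robin Visser.
Curves with few bad primes over cyclotomic $\Z_\ell$-extensions.
\emph{Algebra Number Theory}, 19(1), 2025. arXiv:2302.02514.

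\bibitem[Vat]{Vat}
Vinayak Vatsal.
Special values of anticyclotomic $L$-functions.
\emph{Duke Math. J.}, 116:219--261, 2003.

\end{thebibliography}

\end{document}
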